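\documentclass{amsart}
\usepackage{amssymb, amsmath, bm}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ra}{{\ \rightarrow\ }}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\ba}{\bm a}
\newcommand{\be}{\bm e}
\newcommand{\br}{\bm r}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{Isolations of cubic lattices and orthonormal vectors in cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Iso(I_n)$ be the least rank of a positive definite integral quadratic form which represents every proper subform of $I_n=x_1^2+\dots+x_n^2$ without representing $I_n$. Oh proved an explicit lower bound for $\Iso(I_n)$ which lies in $\Omega(n^{\frac32-\epsilon})$ for every $\epsilon>0$. We give a one-page proof of a stronger form of his theorem, in which the inequalities of Bessel and Cauchy--Schwarz replace root systems and glue vectors. The same argument, followed by a count, gives $\Iso(I_n)\in\Omega(n^2/(\log n)^3)$. We also shorten the proofs of Oh's equalities $\Iso(I_2)=5$ and $\Iso(I_3)=6$.
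\end{abstract}
\maketitle

\section{Introduction}

By a quadratic form of rank $n$ we mean a polynomial
$$
f(x_1,\dots,x_n)=\sum_{i,j=1}^n f_{ij}x_ix_j
$$
whose matrix $M_f=(f_{ij})$ is symmetric, integral and positive definite. A form $g$ is {\it represented} by $f$, or is a {\it subform} of $f$, if $M_g=T^tM_fT$ for some integral matrix $T$. A subform is {\it proper} if it is not isometric to $f$. It can happen that a form represents every proper subform of $f$ and still fails to represent $f$. Following Oh \cite{o}, we call such a form an {\it isolation} of $f$, and we write $\Iso(f)$ for the least rank of an isolation, with $\Iso(f)=\infty$ if there is none.

The subject grew out of the study of universality criterion sets. Elkies, Kane, and Kominers \cite{ekk} found that $x^2+y^2+2z^2$ has no isolation. Every indecomposable form has one, by work of Kim, Lee, and Oh \cite{klo} in rank at most $4$ and of Chan and Oh \cite{co} in general. Isolations of unary and binary forms are studied further in \cite{j1} and \cite{j2}.

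For $I_n=x_1^2+\dots+x_n^2$, Oh \cite{o} showed that isolations always exist, and that $\Iso(I_2)=5$ and $\Iso(I_3)=6$. His main result for general $n$, \cite[Theorem 4.7]{o}, is as follows. If $n\ge2$ and $t$ is the number of primes less than $\sqrt{n/2}$, then every isolation of $I_n$ represents
\begin{equation}\label{ohlattice}
I_{n-1}\perp D_n\perp \underbrace{A_{n-1}\perp\dots\perp A_{n-1}}_{t-1},
\end{equation}
where $A_{n-1}$ and $D_n$ are the usual root lattices. Consequently
\begin{equation}\label{ohbound}
\Iso(I_n)\ge 2n-1+(n-1)(t-1),
\end{equation}
and $\Iso(I_n)\in\Omega(n^{\frac32-\epsilon})$ for every $\epsilon>0$. Here $F\in\Omega(G)$ means that $F(n)/G(n)$ is bounded below by a positive constant for all large $n$. We know of no other proof of this theorem and of no better bound in the literature.

Oh tests an isolation against the sublattices $A_{n,p}$ of $I_n$ defined by the congruence $x_1+\dots+x_n\equiv0\Mod p$. Using the classification of root lattices, he identifies the component of the root sublattice which receives the roots of $A_{n,p}$. A case analysis of glue vectors then shows that two primes cannot share a component.

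In this article we keep Oh's test lattices, his range of primes, and his plan of finding mutually orthogonal sublattices, but we look at different vectors. A representation of $A_{n,p}$ by a lattice $L$ extends over $\q$, and it sends the standard basis of $I_n$ to $n$ orthonormal vectors lying in a single coset of $L$. We show that the inner products between two such systems are all congruent modulo $\z$, and then one inequality forces them to vanish. Thus every isolation of $I_n$ represents
$$
I_{n-1}\perp A_{n,p_1}\perp\dots\perp A_{n,p_t},
$$
where $p_1,\dots,p_t$ are the primes less than $\sqrt{n/2}$. For $t\ge1$ this lattice contains \eqref{ohlattice}. {\it The whole proof consists of Lemma \ref{extend} and Section 4.} The degenerate case $t=0$ is covered by Lemma \ref{two}.

Sections 3 and 5 are not needed for that proof. In Section 3 we recover the values of $\Iso(I_2)$ and $\Iso(I_3)$. The strategy there is Oh's, and only its execution is shortened. In Section 5 we apply the method of Section 4 to more sublattices and obtain $\Iso(I_n)\in\Omega(n^2/(\log n)^3)$. Upper bounds for general $n$ are not discussed.

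From now on we use the language of lattices, as in \cite{om}. All $\z$-lattices are positive definite and, apart from dual lattices $L^\#$, integral. The bilinear form is $B$, and $Q(\bx)=B(\bx,\bx)$ is the {\it norm} of $\bx$. A {\it unit vector} is a vector of norm $1$. We write $\q L$ for the space spanned by $L$, $L_q$ for $L\otimes\z_q$, and $\ell\ra L$ if $L$ represents $\ell$. A lattice with diagonal Gram matrix is written $\langle a_1,\dots,a_n\rangle$. The cubic lattice $I_n$ is $\z^n$ with orthonormal basis $\be_1,\dots,\be_n$, and $A_{n-1}$ is its sublattice of vectors with coordinate sum zero.

\section{Isolations and cosets of $\z$-lattices}

In this section we translate the defining property of an isolation $L$ into a statement about the torsion group $\q L/L$. Its elements are regarded as subsets of $\q L$ and are called {\it cosets}.

\begin{defn}
A $\z$-lattice $L$ is an isolation of $I_n$ if $\ell\ra L$ for every sublattice $\ell\subsetneq I_n$, while $I_n$ is not represented by $L$.
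\end{defn}

For a prime $p$, the sublattices of index $p$ in $I_n$ are
$$
\ell(\ba;p)=\{\bx\in I_n: B(\ba,\bx)\equiv0\Mod p\},\qquad \ba=(a_1,\dots,a_n)\in I_n\setminus pI_n.
$$
We put $A_{n,p}=\ell((1,\dots,1);p)$ and $D_n=A_{n,2}$. Note that $A_{n-1}\subset A_{n,p}$.

\begin{lem}\label{extend}
Let $L$ be an isolation of $I_n$, let $p$ be a prime, and let $\ba\in I_n\setminus pI_n$. Then there are a coset $g\in\q L/L$ of order $p$ and orthonormal vectors $\bu_1,\dots,\bu_n$ such that $\bu_i$ lies in the coset $a_ig$ for every $i$.
\end{lem}

\begin{proof}
Extend a representation $\ell(\ba;p)\to L$ linearly to $\sigma:\q I_n\to\q L$, and put $\bu_i=\sigma(\be_i)$. The induced homomorphism $I_n\to\q L/L$ vanishes on $\ell(\ba;p)$, and it is nonzero because $L$ does not represent $I_n$. Hence it has the form $\bx\mapsto B(\ba,\bx)g$ with $g$ of order $p$.
\end{proof}

The next lemma is needed only for small $n$.

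\begin{lem}\label{two}
For $n\ge2$, every isolation $L$ of $I_n$ represents $I_{n-1}\perp D_n$.
\end{lem}

\begin{proof}
By Lemma \ref{extend}, some coset $g$ of order $2$ contains orthonormal vectors $\bu_1,\dots,\bu_n$. The vectors $\bu_i\pm\bu_j$ span a copy of $D_n$ in $L$. Since $I_{n-1}\ra L$, it is enough to show that each unit vector $\bx\in L$ is orthogonal to all $\bu_i$.

The numbers $B(\bx,\bu_i)$ lie in $\frac12\z$ and are congruent modulo $\z$. Their absolute values are less than $1$, since $\bu_i\notin L$. So they are all $0$ or all $\pm\frac12$. In the second case, as $-g=g$, we may change the signs of the $\bu_i$ so that they all equal $\frac12$. Then $\bx$ and $\bx-\bu_1-\bu_i$ $(2\le i\le n)$ are $n$ orthonormal vectors in $L$, a contradiction.
\end{proof}

\section{Isolations of $I_2$ and $I_3$}

In this section we show that $\Iso(I_2)\ge5$ and $\Iso(I_3)\le6$. These two inequalities determine both numbers. The first is proved by reducing to finitely many candidates, as in \cite[Theorem 3.1]{o}.

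\begin{thm}\label{ranktwo}
Every isolation of $I_2$ has rank at least $5$.
\end{thm}

\begin{proof}
Suppose that $L$ is an isolation of rank at most $4$. By Lemma \ref{two} it contains $K=\z\be\perp\z\br_1\perp\z\br_2\simeq\langle1,2,2\rangle$, and $\pm\be$ are its only unit vectors. Replacing $L$ by $L\perp\langle2\rangle$ if necessary, we may assume that its rank is $4$. The sublattice $K$ is primitive, since its only proper integral overlattice in $\q K$ contains the unit vector $\frac12(\br_1+\br_2)$. Hence $L=\z\be\perp N$ with $N=\z\br_1+\z\br_2+\z\bz$, where we may assume that $\alpha=B(\bz,\br_1)$ and $\beta=B(\bz,\br_2)$ satisfy $0\le\alpha\le\beta\le1$. Put $b=Q(\bz)$.

We describe $\bv\in N$ by the triple $(X,Y,Z)$, where $X=B(\bv,\br_1)$, $Y=B(\bv,\br_2)$, and $Z$ is the coefficient of $\bz$. Then
$$
2Q(\bv)=X^2+Y^2+(2b-\alpha-\beta)Z^2,\qquad X\equiv\alpha Z,\quad Y\equiv\beta Z\Mod2.
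$$
Since $\langle1,9\rangle\ra L$, the lattice $N$ represents $9$, so $b$ is odd and $b\ge3$. By the formula, every vector of $L$ outside $K$ has norm at least $b$. In particular, the only vectors of norm $2$ are $\pm\br_1,\pm\br_2$. Now $A_{2,3}\simeq\left(\begin{smallmatrix}2&1\\1&5\end{smallmatrix}\right)\ra L$ gives a vector of norm $5$ whose inner product with $\br_1$ or $\br_2$ is $1$. It lies outside $K$, so $\beta=1$ and $b\in\{3,5\}$.

If $\alpha=1$, then $\langle1,25\rangle\ra L$ gives $50=X^2+Y^2+(2b-2)Z^2$ with $X,Y,Z$ odd. Thus $X^2+Y^2\in\{14,42,46\}$, which is impossible.

If $(\alpha,b)=(0,3)$, then $A_{2,5}\simeq\left(\begin{smallmatrix}2&1\\1&13\end{smallmatrix}\right)\ra L$ gives a vector $W\be+(X,1,Z)$ of norm $13$. Then $Z=\pm1$ and $2W^2+X^2=20$, which is impossible.

If $(\alpha,b)=(0,5)$, then the vectors of norm $5$ in $L$ are $\pm\be+(\pm2,\pm2,0)$ and $(0,\pm1,\pm1)$. No two of them are orthogonal, so $L$ does not represent $\ell((1,2);5)\simeq\langle5,5\rangle$. This is again a contradiction.
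\end{proof}

The lattice in the next theorem comes from \cite[Theorem 3.2]{o}, as does the idea of subtracting three times a square and arguing locally. Here the square is chosen by averaging, so that one argument covers all sublattices of prime index $p\ge5$.

\begin{thm}\label{rankthree}
The $\z$-lattice $I_2\perp A_3\perp\langle3\rangle$ is an isolation of $I_3$.
\end{thm}

\begin{proof}
Since $A_3\simeq D_3$, the lattice is $L=M\perp\langle3\rangle$, where
$$
M=\{\by\in I_5: y_1+y_2+y_3\equiv0\Mod2\}.
$$
We first recall why $M$ has class number one. If $M'$ is in the genus of $M$, then $M'$ has discriminant $4$ and some $\bw\in M'^{\#}$ has norm in $\frac34+\z$. So $M'$ has index $2$ in the unimodular lattice $M'+2\z\bw$. The only unimodular lattice of rank $5$ is $I_5$ \cite[106:13]{om}, and hence $M'\simeq I_{5-k}\perp D_k$ with $1\le k\le5$. The norms in the dual of this lattice are congruent to $0$ or $\frac k4$ modulo $\z$, so $k=3$. It follows that a $\z$-lattice is represented by $M$ as soon as it is represented over every $\z_q$ \cite[102:5]{om}.

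As $L$ has only four unit vectors, it does not represent $I_3$. Every proper sublattice of $I_3$ lies in some $\ell=\ell(\ba;p)$, so it remains to show that $\ell\ra L$. If $p\le3$, then $\ell\simeq I_{3-k}\perp A_{k,p}$ with $1\le k\le3$, and so $\ell\ra I_2\perp A_{3,p}$. This suffices, because $A_{3,2}=D_3$ and $A_{3,3}\simeq A_2\perp\langle3\rangle$.

Let $p\ge5$. Reduce $\ba,2\ba,\dots,(p-1)\ba$ modulo $p$ so that all entries lie in $(-\frac p2,\frac p2)$. Each of these vectors defines $\ell$, and the mean square of each coordinate over them is $0$ or $p(p+1)/12$. Taking the shortest and dividing by the greatest common divisor of its entries, we may assume that $\ba$ is primitive and
$$
Q(\ba)\le\frac{p(p+1)}4<\frac{p^2}3.
$$
The linear form $\lambda(\bx)=B(\ba,\bx)/p$ is integral on $\ell$, and $f=Q-3\lambda^2$ is positive definite by the Cauchy--Schwarz inequality. Since $Q=f+3\lambda^2$, it is enough to represent $(\ell_q,f)$ by $M_q$ for every prime $q$.

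Let $q$ be odd. We claim that $f$ has rank at least $2$ on $\ell/q\ell$. If $q\ne p$, this holds because $Q$ has rank $3$ and $3\lambda^2$ has rank at most $1$. If $q=p$, put $\by=p\be_i\in\ell$, where $p\nmid a_i$. Then $\lambda(\by)=a_i$ and $B(\by,\ell)\subset p\z$. The plane $\ell/pI_3$ in the nondegenerate ternary space $I_3/pI_3$ is not totally isotropic, so $p\nmid Q(\bx)$ for some $\bx\in\ell$. After adding a multiple of $\by$ to $\bx$, we also have $p\mid\lambda(\bx)$. The Gram matrix of $f$ on $\bx,\by$ is then $\langle Q(\bx),-3a_i^2\rangle$ modulo $p$, and the claim follows. Thus $(\ell_q,f)\simeq\langle\epsilon_1,\epsilon_2,\gamma\rangle$ with units $\epsilon_1,\epsilon_2$. Unimodular $\z_q$-lattices are determined by rank and discriminant \cite[\S92]{om}, so $M_q\simeq\langle\epsilon_1,\epsilon_2,1,-1,-\epsilon_1\epsilon_2\rangle$. As $\langle1,-1\rangle$ represents $\gamma$, this settles the odd primes.

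Let $q=2$, so that $\ell_2=\z_2^3$. We must write $f$ as a sum of squares of five linear forms over $\z_2$, three of which have an even sum. Write $-3=5\theta^2$ with $\theta\in\z_2^\times$, and put $\mu=\theta\lambda$. Then
$$
f=x_1^2+x_2^2+x_3^2+\mu^2+(2\mu)^2.
$$
As $\ba$ is primitive, we may permute the variables so that $\mu$ is congruent modulo $2$ to $x_1$, $x_1+x_2$, or $x_1+x_2+x_3$. In the first case take the three forms $x_1,\mu,2\mu$, and in the second take $x_1,x_2,\mu$. In the third case, change the signs of the variables so that $\mu\equiv-(x_1+x_2+x_3)\Mod4$. Then $\nu=\frac12(x_1+x_2+x_3+\mu)$ is even, and we take the first three forms in
$$
f=(x_1+x_2-\nu)^2+(x_1+x_3-\nu)^2+(x_2+x_3-\nu)^2+\nu^2+(2\mu)^2.
$$
Hence $(\ell,f)\ra M$, and $\ell\ra L$.
\end{proof}

\begin{cor}
We have $\Iso(I_2)=5$ and $\Iso(I_3)=6$.
\end{cor}

\begin{proof}
An isolation of $I_3$ has the form $L=I_1\perp L'$. The unit vectors of $L$ span a cubic orthogonal summand, so the isometry group of $L$ permutes them transitively. Hence $I_1\perp\ell\ra L$ if and only if $\ell\ra L'$, and $L'$ is an isolation of $I_2$. Theorems \ref{ranktwo} and \ref{rankthree} now give $5\le\Iso(I_2)\le\Iso(I_3)-1\le5$.
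\end{proof}

\section{A short proof of the non-linear lower bound for $\Iso(I_n)$}

In this section we prove the main theorem. In the first two statements, $L$ is an arbitrary $\z$-lattice.

\begin{lem}\label{short}
Let $\bu_1,\dots,\bu_m$ be orthonormal vectors in a coset $g\in\q L/L$ of order $k<\sqrt{m/2}$. If $\bx\in L$ and $Q(\bx)\le2$, then $B(\bx,\bu_i)\in\z$ for every $i$.
\end{lem}

\begin{proof}
Since $k\bu_i$ and $\bu_i-\bu_j$ belong to $L$, the numbers $B(\bx,\bu_i)$ lie in $\frac1k\z$ and are congruent to one another modulo $\z$. If they were not integers, Bessel's inequality would give $Q(\bx)\ge\sum_iB(\bx,\bu_i)^2\ge m/k^2>2$.
\end{proof}

\begin{thm}\label{orth}
Let $g,h\in\q L/L$ have orders $k,s<\sqrt{m/2}$, and assume that $g\ne\pm h$. If $\bu_1,\dots,\bu_m\in g$ are orthonormal and $\bv_1,\dots,\bv_m\in h$ are orthonormal, then $B(\bu_i,\bv_j)=0$ for all $i,j$.
\end{thm}

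\begin{proof}
Put $b_{ij}=B(\bu_i,\bv_j)$. The differences $\bu_i-\bu_{i'}$ and $\bv_j-\bv_{j'}$ lie in $L$ and have norm at most $2$. By Lemma \ref{short}, all $b_{ij}$ are therefore congruent modulo $\z$ to a single number $c$. Replacing $h$ and the $\bv_j$ by their negatives if necessary, we may take $0\le c\le\frac12$. Since $B(k\bu_1,s\bv_1)\in\z$, we have $c\in\frac1{ks}\z$.

The inequalities of Bessel and Cauchy--Schwarz give
$$
\sum_{i,j}b_{ij}^2\le m\qquad\text{and}\qquad\sum_{i,j}b_{ij}=B\Big(\sum_i\bu_i,\sum_j\bv_j\Big)\le m.
$$
A product of two consecutive integers is nonnegative, so
\begin{align*}
0\le\sum_{i,j}(b_{ij}-c)(b_{ij}-c+1)&=\sum_{i,j}b_{ij}^2+(1-2c)\sum_{i,j}b_{ij}-m^2c(1-c)\\
&\le m(1-c)(2-mc).
\end{align*}
Hence $c\le\frac2m<\frac1{ks}$, which forces $c=0$. Thus each $b_{ij}$ is an integer. If $b_{ij}\neq0$, then the unit vectors $\bu_i$ and $\bv_j$ agree up to sign, contrary to $g\ne\pm h$.
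\end{proof}

\begin{thm}\label{main}
Let $n\ge2$, and let $p_1<\dots<p_t$ be the primes less than $\sqrt{n/2}$. Then every isolation of $I_n$ represents
\begin{equation}\label{new}
I_{n-1}\perp A_{n,p_1}\perp\dots\perp A_{n,p_t},
\end{equation}
and so $\Iso(I_n)\ge(t+1)n-1$. Moreover, every isolation of $I_n$ represents the lattice \eqref{ohlattice}, the bound \eqref{ohbound} holds, and $\Iso(I_n)\in\Omega(n^{\frac32-\epsilon})$ for every $\epsilon>0$.
\end{thm}

\begin{proof}
Let $L$ be an isolation of $I_n$. For each $p\in\{p_1,\dots,p_t\}$, Lemma \ref{extend} with $\ba=(1,\dots,1)$ gives orthonormal vectors $\bu_{p,1},\dots,\bu_{p,n}$ in one coset of order $p$. Hence $L$ contains
$$
K(p)=\Big\{\sum_ix_i\bu_{p,i}: x_i\in\z,\ \sum_ix_i\equiv0\Mod p\Big\}\simeq A_{n,p}.
$$
The cosets attached to different primes have different orders, so the lattices $K(p)$ are mutually orthogonal by Theorem \ref{orth}. If $\bx\in L$ is a unit vector, then $B(\bx,\bu_{p,i})$ is an integer by Lemma \ref{short}, and it is $0$ because $\bu_{p,i}\ne\pm\bx$. Since $I_{n-1}\ra L$, it follows that $L$ represents \eqref{new}.

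If $t\ge1$, then \eqref{new} contains \eqref{ohlattice}, because $A_{n,2}=D_n$ and $A_{n,p}\supset A_{n-1}$. If $t=0$, that is, if $n\le8$, we read \eqref{ohlattice} as $I_{n-1}\perp D_n$ and use Lemma \ref{two}. In both cases \eqref{ohbound} follows by comparing ranks. The last assertion follows from Chebyshev's estimate $t\in\Omega(\sqrt n/\log n)$.
\end{proof}

\begin{rmk}
{\rm Lemma \ref{short} and Theorem \ref{orth} take the place of Lemma 4.1 and Theorems 4.3 and 4.5 of \cite{o}. The closest step in that paper is the end of the proof of Theorem 4.5, where integrality and the Cauchy--Schwarz inequality are applied to two glue vectors after their classes have been determined. Summing the inequality $z(z+1)\ge0$ over a family of integers is a familiar device from the theory of block designs.}
\end{rmk}

\section{A nearly quadratic lower bound for $\Iso(I_n)$}

Theorem \ref{orth} also applies to two cosets of the same order. In this section we use this to let a prime $p$ contribute at least $(p-1)/4$ orthonormal systems.

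\begin{thm}
For $n\ge2$, put $r=\lceil\log_2n\rceil$ and $m=\lfloor n/r\rfloor$. Then
$$
\Iso(I_n)\ge\frac m4\sum_{p<\sqrt{m/2}}(p-1),
$$
where $p$ runs over primes. In particular, $\Iso(I_n)\in\Omega(n^2/(\log n)^3)$.
\end{thm}

\begin{proof}
Let $L$ be an isolation of $I_n$. For a prime $p<\sqrt{m/2}$, let $S(p)$ be the finite set of cosets of order $p$ which contain $m$ orthonormal vectors. Let $c_1=1$, and choose any $c_2,\dots,c_r\in\{1,\dots,p-1\}$. Since $rm\le n$, there is a vector $\ba\in I_n$ in which each $c_j$ occurs at least $m$ times as a coordinate. Lemma \ref{extend} gives a coset $g$ of order $p$ with
$$
(g,c_2g,\dots,c_rg)\in S(p)^r.
$$
This tuple determines $c_2,\dots,c_r$, so $|S(p)|^r\ge(p-1)^{r-1}$. As $p-1\le n\le2^r$, we obtain $|S(p)|\ge(p-1)/2$.

From the disjoint union of the sets $S(p)$, select one coset out of each set $\{g,-g\}$, and take $m$ orthonormal vectors in each selected coset. By Theorem \ref{orth}, all these vectors together are orthonormal. Hence the rank of $L$ is at least $\frac m2\sum_p|S(p)|$, which gives the stated inequality. By the prime number theorem, $\sum_{p<x}(p-1)\in\Omega(x^2/\log x)$. The lower bound therefore lies in $\Omega(m^2/\log m)=\Omega(n^2/(\log n)^3)$.
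\end{proof}

\end{document}
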